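\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem*{hypothesis}{CNF-SAT hypothesis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Opt}{\mathsf{Opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PCAO}{\textsc{PCA with Outliers}}

\title{The Exponent of PCA with Outliers in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
PCA with outliers asks for $k$ of $n$ given points in $\R^d$ whose removal brings the others closest, in least squares, to an $r$-dimensional subspace. Fomin, Golovach, Panolan and Simonov solved it in time $n^{O(d^2)}$ and derived an $n^{\Omega(d)}$ lower bound from ETH. We show that the exponent is governed by $D=r(d-r)$. We give an exact algorithm whose expected running time, summed over all values of $k$, is $O(n^{D+1+\eps})$. An average $k$ thus takes time $O(n^{D+\eps})$. We prove that a smaller exponent would yield a $(2-\delta)^\nu$-time algorithm for CNF formulas with $\nu$ variables and unbounded width. Under the corresponding hypothesis, the exponent is exactly $D$ if each outlier has a fixed price, exactly $D+1$ if points have multiplicities, and exactly $r$ for approximation within any fixed factor larger than one. For the worst single $k$ we place the exponent between $D$ and $D+1$.
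\end{abstract}

\section{Introduction}

\noindent\textbf{Problem statement and motivation.}
Principal component analysis (PCA) fits a low-dimensional subspace to a set of points by least squares. A single corrupted point can move the answer arbitrarily far. A natural remedy is to let the algorithm discard some points. With the points stored as the rows of a matrix, this gives the following problem.

\begin{center}
\fbox{\begin{minipage}{0.92\linewidth}
\PCAO\\[2pt]
\emph{Input:} A matrix $M\in\R^{n\times d}$, a rank $r$ and a budget $k$.\\
\emph{Task:} Minimize $\|M-L-S\|_F^2$ over all $L$ with $\rank(L)\le r$ and all $S$ with at most $k$ non-zero rows.
\end{minipage}}
\end{center}

We denote the minimum by $\Opt(M,r,k)$. The right budget is seldom known, so one often wants the solutions for all $k$. We also consider two variants. In the \emph{penalized} variant there is no budget, and each non-zero row of $S$ costs a given $\lambda>0$. In the variant \emph{with multiplicities}, row $i$ stands for $w_i$ identical points, $n$ counts the listed rows, and $k$ counts the discarded points. For fixed $d$ all these problems take polynomial time. We ask for the degree of the polynomial.

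\medskip\noindent\textbf{Related work.}
Much of the work on this problem makes assumptions on the data~\cite{XCS,HM} or relaxes the rank or the budget~\cite{BK,DP}. Fomin, Golovach, Panolan and Simonov~\cite{FGPS} studied its worst-case complexity. They reduced it to $n^{O(d^2)}$ instances of PCA. The sharpest form of their exponent is $2r(d-r)+\varrho(\varrho-1)$, where $\varrho=\min\{r,d-r\}$. They also showed that constant-factor approximation is $\mathsf{W}[1]$-hard in $d$, and that it is impossible in time $f(d)|M|^{o(d)}$ under the Exponential Time Hypothesis (ETH). Here $|M|$ is the bit size of $M$. Dahiya, Fomin, Panolan and Simonov~\cite{DFPS} gave a $(1+\eps)$-approximation with exponent $O(r\log r/\eps^2)$. Arrangement algorithms are also known for the regression analogue, least trimmed squares~\cite{MNPSW,MGM}.

Hashemian, Arvenaghi and Ardeshir-Larijani~\cite{HAA} claim an exact algorithm with exponent $d+O(1)$. Their argument treats the sets of subspaces equidistant from two points as hyperplanes in dimension $d$. These sets are in fact hypersurfaces in a manifold of dimension $r(d-r)$, and our lower bound is evidence against the claim.

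The choice of hypothesis now needs care. Preprints of October 2026 solve SAT of every fixed width in subexponential time~\cite{OpenAI,Claude}, refuting ETH and its strong form. The hypothesis of Cygan et al.~\cite{Cygan} on CNF formulas of unbounded width remains open; see~\cite{MIT}. We use a version of it, stated in Section~\ref{sec:hard}, in which a formula with $\nu$ variables has at most $2^{\nu/\log^2\nu}$ clauses.

\medskip\noindent\textbf{Our results.}
Fix $d\ge3$ and $1\le r<d$, and let $D=r(d-r)$. The table lists exponents of $n$, up to an arbitrarily small $\eps$. The algorithms are unconditional (Theorems~\ref{thm:exact} and~\ref{thm:approx}). The lower bounds assume the CNF-SAT hypothesis (Theorem~\ref{thm:hard}).

\begin{center}
\begin{tabular}{lcc}
\hline
Task & Algorithm & Lower bound\\
\hline
exact, average over $k$ & $D$ & $D$\\
exact, all $k$ together & $D+1$ & $D+1$\\
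exact, penalized & $D$ & $D$\\
exact, with multiplicities & $D+1$ & $D+1$\\
approximation within a fixed factor $\omega>1$, any $k$ & $r$ & $r$\\
exact, worst single $k$ & $D+1$ & $D$\\
\hline
\end{tabular}
\end{center}

For $r=d/2$, the exponent of~\cite{FGPS} drops from about $3d^2/4$ to at most $d^2/4+1$, and the lower bound rises from $\Omega(d)$ to $d^2/4$.

The last row is not tight. We expect $D$ to be the truth there as well, but we do not prove it. The fourth row shows that a proof would have to use the fact that the points have unit weight.

The exact algorithm combines the arrangement viewpoint of~\cite{FGPS} with the recursive polynomial partitioning of~\cite{AAEZ}. The lower bound stores a truth assignment in the $D$ coordinates of a subspace. To first order, one data point sees only a rank-one linear form in these coordinates. We show that such a form can still read any clause, using Chinese remainders. Encodings by Chinese remainders appear in other fine-grained reductions~\cite{Williams,Chen}. Holding the subspace in place with many copies of the coordinate vectors is an idea of~\cite{FGPS}. Expressing the squared distance to a finite set through a convex piecewise linear function is used in hardness proofs for zonotopes~\cite{Das}.

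\section{Algorithms for bounded dimension}

\subsection{Preliminaries}

Throughout, $d\ge3$, $1\le r<d$ and $\eps>0$ are fixed, and hidden constants may depend on them. We put $s=d-r$, so $D=rs\ge2$. The rows $m_1,\dots,m_n$ of $M$ are treated as column vectors, and $\|\cdot\|$ is the Euclidean or Frobenius norm. For a set $I$ of rows let $\Sigma_I=\sum_{i\in I}m_im_i^T$. Let $\Phi(\Sigma)$ be the sum of the $s$ smallest eigenvalues of $\Sigma$.

\begin{proposition}[see \cite{FGPS}]\label{prop:basic}
With $U$ ranging over the $r$-dimensional subspaces of $\R^d$,
\[
\Opt(M,r,k)=\min_{|I|=n-k}\ \min_U\sum_{i\in I}\dist(m_i,U)^2=\min_{|I|=n-k}\Phi(\Sigma_I).
\]
\end{proposition}

A solution is therefore given by a set $I$, from which one PCA computation yields $L$. Comparing two values of $\Phi$ is a first-order question of constant size, so it can be decided exactly in $O(1)$ operations~\cite{BPR}.

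For $X\in\R^{s\times r}$ let $U_X=\{(x,Xx):x\in\R^r\}$. These subspaces are dense among all $r$-dimensional subspaces. Since $U_X$ is the kernel of the matrix $(-X\mid \mathrm{Id})$,
\begin{equation}\label{eq:dist}
\dist\bigl((x,y),U_X\bigr)^2=(y-Xx)^T(\mathrm{Id}+XX^T)^{-1}(y-Xx).
\end{equation}

We use Guth's partitioning theorem in the algorithmic form of Agarwal, Aronov, Ezra and Zahl.

\begin{proposition}[\cite{Guth,AAEZ}]\label{prop:part}
For fixed $D$ and $b$ there is a constant $c$ such that the following holds for every sufficiently large fixed $\Delta$. Given $n'\ge\Delta^D$ non-zero polynomials in $D$ variables of degree at most $b$, possibly with repetitions, one can compute in expected time $O(n')$ a non-zero polynomial $P$ such that $\{P\ne0\}$ has at most $c\Delta^D$ connected components, each meeting at most $cn'/\Delta$ of the $n'$ zero sets. The algorithm also gives a point in each component and the zero sets that meet the component.
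\end{proposition}

Time is counted in the real RAM model of~\cite{AAEZ}. Their algorithm finds $P$ by quantifier elimination on a sample of constant size, and we apply it only to polynomials obtained directly from the input. For integer input with $B$-bit entries, each of our operations therefore costs $(B+\log n)^{O(1)}$ bit operations.

Given at most $n$ non-zero polynomials $g_i$ in $D$ variables of bounded degree, we define their \emph{sign tree}. A node is a pair $(N,C)$ of disjoint sets of indices. At the root, $N$ is empty and $C$ contains all indices. A node with $C=\emptyset$ is a leaf. To \emph{expand} any other node, apply Proposition~\ref{prop:part} to the $g_i$ with $i\in C$. If $|C|<\Delta^D$, take $P=\prod_{i\in C}g_i$ instead. Each component $\Omega$ of $\{P\neq0\}$ gives the child
\[
\bigl(N\cup\{i\in C: g_i<0\text{ on }\Omega\},\ \{i\in C: g_i\text{ has a zero in }\Omega\}\bigr).
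\]
A node stores $C$, $|N|$, $\Sigma_N$ and the indices newly added to $N$. An expansion thus takes expected time $O(|C|)$.

\begin{lemma}\label{lem:tree}
For a suitable constant $\Delta$, the sum of $|C|^2$ over the internal nodes is always $O(n^{D+\eps})$. If $X\in\R^D$ is not a zero of any polynomial $P$ used in the tree, then some leaf has $N=\{i:g_i(X)<0\}$. Every ancestor $(N',C')$ of this leaf satisfies $N'\subseteq N\subseteq N'\cup C'$.
\end{lemma}

\begin{proof}
Choose $\Delta$ so that $\rho=\Delta/c$ satisfies $\rho\ge2$ and $c\Delta^D\le\rho^{D+\eps}$. The children of a node with $|C|<\Delta^D$ are leaves. Hence at depth $l$ there are at most $\rho^{l(D+\eps)}$ internal nodes, each with $1\le|C|\le n\rho^{-l}$. As $D\ge2$, the sum is at most
\[
\sum_{l:\ \rho^l\le n}n^2\rho^{l(D+\eps-2)}=O(n^{D+\eps}).
\]
For the other statements, always descend to the child whose component contains $X$. The inclusions $N'\subseteq\{i:g_i(X)<0\}\subseteq N'\cup C'$ are preserved at each step.
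\end{proof}

\subsection{Exact algorithm}

\begin{theorem}\label{thm:exact}
There is a Las Vegas algorithm for \PCAO\ whose expected running times $T(M,k)$ satisfy
\[
\sum_{k=0}^{n-1}T(M,k)=O(n^{D+1+\eps})\qquad\text{for every }M\in\R^{n\times d}.
\]
The variant with multiplicities is solvable in expected time $O(n^{D+1+\eps})$, and the penalized variant in expected time $O(n^{D+\eps})$.
\end{theorem}

In particular, for every $M$, all but $O(n^{1-\eps})$ budgets take expected time $O(n^{D+2\eps})$.

\begin{proof}
By~\eqref{eq:dist}, $p_i(X)=\det(\mathrm{Id}+XX^T)\dist(m_i,U_X)^2$ is a polynomial of degree at most $2s$ in the $D$ entries of $X$. For each row $j$ let $\mathcal T_j$ be the sign tree of the polynomials $g_i=p_i-p_j$, $i\ne j$. If such a $g_i$ vanishes identically, we replace it by the constant $i-j$. With $h=n-k$, the algorithm is as follows.
\begin{enumerate}
\item For each $j$, generate $\mathcal T_j$ from the root, expanding only the nodes with $|N|\le h-1\le|N|+|C|$.
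\item For each leaf of $\mathcal T_j$ that is reached and has $|N|=h-1$, evaluate $\Phi(\Sigma_N+m_jm_j^T)$.
\item Return the set $N\cup\{j\}$ with the smallest value.
\end{enumerate}

For the analysis, imagine that all trees are generated in full beforehand. This does not change the distribution of any run. Call $X$ \emph{generic} if it is not a zero of any $g_i$ or $P$ in these trees. Generic matrices are dense. For generic $X$, order the rows by distance to $U_X$, breaking ties by index. Then, in $\mathcal T_j$, we have $g_i(X)<0$ exactly when row $i$ precedes row $j$.

Let $U^*$ be an optimal subspace, and choose generic $X_1,X_2,\dots$ with $U_{X_l}\to U^*$. Passing to a subsequence, we may assume that the order of the rows is the same for all $l$. Let $I$ consist of the first $h$ rows, and let $j$ be the last of them. By continuity, $I$ is a set of $h$ rows nearest to $U^*$, so it is optimal. By Lemma~\ref{lem:tree}, $I\setminus\{j\}$ is the set $N$ of a leaf of $\mathcal T_j$, and all ancestors of this leaf pass the test in step~1. Thus the algorithm is correct.

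An internal node $(N,C)$ is expanded for at most $|C|+1$ values of $h$. By Lemma~\ref{lem:tree}, the expected work in one tree, summed over all budgets, is $O(n^{D+\eps})$. This includes the $O(n^2)$ time for setting up its root $n$ times. There are $n$ trees, which gives the first bound.

With multiplicities, let $h=\sum_iw_i-k\ge1$. Generate all trees in full, storing the total weight $w(N)$ and the weighted sum $\Sigma_N$. At each leaf of $\mathcal T_j$ with $w(N)<h\le w(N)+w_j$, evaluate $\Phi(\Sigma_N+(h-w(N))m_jm_j^T)$. The first $h$ points in the order above form a candidate of this kind, so an optimum is found.

For the penalized variant, generate the single tree of the polynomials $g_i=p_i-\lambda\det(\mathrm{Id}+XX^T)$. They are non-zero, because $\dist(m_i,U_X)$ can be made arbitrarily small. Minimize $\Phi(\Sigma_N)+\lambda(n-|N|)$ over the leaves. The same limit argument gives a leaf for which the rows in $N$ have squared distance at most $\lambda$ from $U^*$, and the other rows have squared distance at least $\lambda$. This leaf is optimal.
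\end{proof}

\subsection{Approximation algorithm}

The next algorithm uses three familiar tools: nets around input points (cf.~\cite{SV}), bases of maximum volume~\cite{AK}, and approximate range counting in a quadtree~\cite{AM}.

\begin{theorem}\label{thm:approx}
For integer matrices with $B$-bit entries and every $k$, a $(1+\eps)$-approximate solution of \PCAO\ can be found deterministically in time $n^r(B+\log n)^{O(1)}$.
\end{theorem}

\begin{proof}
Assume $M\ne0$. Let $B'=B+\log n$, and let $1/\eta$ be a large integer constant. The \emph{cost} of a subspace is the sum of the $n-k$ smallest squared distances from the rows to it. For a large constant $c$, define
\[
\mathcal Q=\{m_i+\eta2^ez:\ 1\le i\le n,\ e\in\Z,\ |e|\le cB',\ z\in\Z^d,\ \|z\|_\infty\le1/\eta\}.
\]
This set has $O(nB')$ elements and contains the rows.

\begin{claim}\label{cl:net}
Some subspace spanned by at most $r$ vectors of $\mathcal Q$ has cost at most $(1+O(\eta))\Opt$.
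\end{claim}

Let $I$ be an optimal set. If $\Opt=0$, take the span of its rows. Otherwise $\Sigma_I$ has rank above $r$. The product of its non-zero eigenvalues is a positive integer, so $\Opt\ge2^{-O(B')}$. Let $U$ be spanned by $r$ leading eigenvectors of $\Sigma_I$, and let $\Pi$ be the orthogonal projection onto $U$. For $i\in I$, let $\tau_i$ be the least power of two that is at least $\max\{\dist(m_i,U),\sqrt{\Opt/n}\}$. Then $\sum_{i\in I}\tau_i^2\le8\,\Opt$ and $|\log\tau_i|=O(B')$.

The vectors $\Pi m_i/\tau_i$ with $i\in I$ span $U$. Choose $r$ of them, with indices $i_1,\dots,i_r$, that span the largest volume. By Cramer's rule, each of the vectors is a combination of these $r$ with coefficients in $[-1,1]$. Choose $q_l\in\mathcal Q$ with $\|q_l-\Pi m_{i_l}\|\le\sqrt d\,\eta\tau_{i_l}$. Then for every $i\in I$,
\[
\dist(m_i,\operatorname{span}(q_1,\dots,q_r))\le\dist(m_i,U)+r\sqrt d\,\eta\tau_i .
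\]
The triangle inequality in $\R^I$ proves Claim~\ref{cl:net}.

Now fix a subspace $V$ spanned by at most $r-1$ vectors of $\mathcal Q$. We show how to estimate the costs of all subspaces $V+\R q$, $q\in\mathcal Q\setminus V$, within a factor $1+O(\eta)$ in total time $nB'^{O(1)}$. There are $O((nB')^{r-1})$ choices of $V$, so returning the subspace with the best estimate proves the theorem.

Write $x'$ for the projection of $x$ onto $V^\perp$, and $\hat x=x'/\|x'\|_\infty$. Rows in $V$ have distance zero and are counted separately. For the other rows,
\[
\dist(m_i,V+\R q)=\|m_i'\|_\infty\,\psi(\hat m_i),\qquad\text{where }\psi(y)=\dist(y,\R\hat q).
\]
The function $\psi$ is $1$-Lipschitz. If $\|y\|_\infty=1$ and $a\hat q$ is the point of the line nearest to $y$, then $\bigl||a|-1\bigr|\le\psi(y)$. Hence $\dist(y,\{\pm\hat q\})\le(1+\sqrt d)\psi(y)$.

All these vectors are rational with $O(B')$ bits. Build a quadtree on the points $\hat m_i$, of depth $O(B')$, in which each deepest cube contains only one distinct point. In each non-empty cube store one of its points. Also store, for each of the $O(B')$ relevant integers $e$, the number of its rows with $(1+\eta)^e\le\|m_i'\|_\infty<(1+\eta)^{e+1}$.

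Given $q$, descend from the root. Stop at a cube if it is deepest, or if its diameter is at most $\eta$ times its distance from $\{\pm\hat q\}$. Only $O(1)$ cubes are visited at each depth. In a cube where we stop, the values $\psi(\hat m_i)$ agree within a factor $1+O(\eta)$. The rows are thus split into $O(B'^2)$ groups of known sizes, and the distance in each group is known within a factor $1+O(\eta)$. Sorting the groups gives the estimate.
\end{proof}

\section{CNF-SAT lower bound}\label{sec:hard}

Logarithms are to base two.

\begin{hypothesis}
There is no $\delta>0$ such that satisfiability of CNF formulas with $\nu$ variables and at most $2^{\nu/\log^2\nu}$ clauses can be decided in randomized time $O(2^{(1-\delta)\nu})$.
\end{hypothesis}

This follows from the analogous statement for formulas with polynomially many clauses. It is formally stronger than the hypothesis of~\cite{Cygan}, which allows any number of clauses and a running time polynomial in that number. To our knowledge, the recent algorithms do not refute it. Our reductions are deterministic.

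We need three lemmas. Let $K=\lfloor2^{\nu/\log^2\nu}\rfloor$ and $q=2\lceil\log(K+1)\rceil$. Call a formula \emph{narrow} if it has $\nu'\le\nu$ variables and at most $K$ clauses, each with between $1$ and $q$ literals. The first lemma is Schuler's width reduction~\cite{Schuler}.

\begin{lemma}\label{lem:width}
If, for some $0<\delta\le1/2$, narrow formulas can be decided in time $2^{(1-\delta)\nu'+o(\nu)}$, then the CNF-SAT hypothesis fails.
\end{lemma}

\begin{proof}
While some clause has more than $q$ literals, pick $q$ of them and branch. Either shorten the clause to these literals, or set them all to false. A path has at most $K$ steps of the first kind. So at most $\binom{K+j}{j}\le(K+1)^j\le2^{jq/2}$ leaves have $j$ steps of the second kind. Each of these leaves has $\nu-jq$ variables, and is narrow or contains an empty clause. The total time is $\sum_j2^{jq/2+(1-\delta)(\nu-jq)+o(\nu)}=2^{(1-\delta)\nu+o(\nu)}$.
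\end{proof}

Fix $\kappa\in\{0,1\}$. A \emph{form} is a function
\[
\ell(t,Z)=\kappa t+u^TZv\qquad(t\in\R,\ Z\in\R^{s\times r})
\]
with $u\in\Z^s\setminus\{0\}$ and $v\in\Z^r$. When $\kappa=0$, the variable $t$ plays no role.

\begin{lemma}\label{lem:encode}
From a narrow formula one can compute, in time $2^{\nu'/(D+\kappa)+o(\nu)}$, integers $J,\beta\ge2$, a family $\mathcal L$ of $\alpha$ forms (with repetitions), and non-empty lists $A_\ell\subseteq\Z\cap[-J,J]$ with the following properties.
\begin{itemize}
\item[(i)] We have $J=2^{\nu'/(D+\kappa)+o(\nu)}$. The numbers $\alpha$, $\beta$ and the coefficients of the forms are bounded by both $2^{o(\nu)}$ and $J^{O(1)}$. The form $\kappa t$ is in $\mathcal L$, with the full list $\Z\cap[-J,J]$.
\item[(ii)] $\sum_{\ell\in\mathcal L}\ell(t,Z)^2=\kappa\alpha t^2+\beta\|Z\|^2$.
\item[(iii)] Let $E(t,Z)=\sum_{\ell\in\mathcal L}\dist(\ell(t,Z),A_\ell)^2$. If the formula is satisfiable, then $E$ vanishes at an integer point with coordinates in $[-J,J]$. Otherwise $E\ge1/(\alpha\beta)$ everywhere.
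\end{itemize}
\end{lemma}

\begin{proof}
The \emph{basic} forms are the $D$ forms $\kappa t+Z_{ij}$, together with the form $t$ if $\kappa=1$. Share the variables evenly among these $D+\kappa$ forms, and cut each share into as few blocks as possible of at most $b=\lceil2\log\nu\rceil$ variables. Give every block its own prime in $[2^b,2^{b+1}]$. For large $\nu$ there are enough such primes. The product of the primes belonging to one basic form is at most an integer $H=2^{\nu'/(D+\kappa)+o(\nu)}$.

An integer point $(t,Z)$ encodes an assignment as follows. A block with prime $\pi$ and basic form $\ell$ takes its values from the low-order bits of $\ell(t,Z)\bmod\pi$. By the Chinese remainder theorem, every assignment is encoded by a point at which all basic forms have values in $[0,H)$. The coordinates of this point lie in $[-H,H]$.

A clause $C$ meets at most $q$ blocks. The product of their primes is at most $\Gamma=2^{(b+1)q}=2^{o(\nu)}$. Apply the Chinese remainder theorem to each entry of $u$ and $v$. We obtain a form $\ell_C$, with entries of $u$ and $v$ in $[1,\Gamma]$, that is congruent modulo each of these primes to the basic form owning that prime. At an integer point, the value of $\ell_C$ therefore determines whether $C$ is satisfied. Put $J=(D+1)\Gamma^2H$, and let the list of $\ell_C$ consist of the integers in $[-J,J]$ whose residues satisfy $C$.

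Put into $\mathcal L$ all $2^d$ forms obtained from each $\ell_C$ by changing signs of entries of $u$ and $v$. The cross terms cancel in the sum of their squares, which is $2^d(\kappa t^2+\sum_{i,j}u_i^2v_j^2Z_{ij}^2)$. Let $\omega_{ij}$ be the coefficient of $Z_{ij}^2$ summed over all clauses. It is even. Put $\beta=2+\max_{i,j}\omega_{ij}$. Add $(\beta-\omega_{ij})/2$ copies of each of the two forms $\kappa t\pm Z_{ij}$, and one copy of $\kappa t$. Every member of $\mathcal L$ other than the original forms $\ell_C$ gets the full list. This gives (ii). Since $K\le\Gamma$, it also gives (i).

The point chosen above for a satisfying assignment is a zero of $E$. Conversely, at a zero of $E$ the basic forms are integers, so the point is integral and encodes a satisfying assignment. Finally, for a fixed choice of $a_\ell\in A_\ell$, property (ii) gives
\[
\min_{t,Z}\sum_\ell(\ell(t,Z)-a_\ell)^2=\sum_\ell a_\ell^2-\frac{\kappa}{\alpha}\Bigl(\sum_\ell a_\ell\Bigr)^2-\frac1\beta\Bigl\|\sum_\ell a_\ell u_\ell v_\ell^T\Bigr\|^2 .
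\]
Hence the minimum of $E$ is attained and is an integer multiple of $1/(\alpha\beta)$.
\end{proof}

A \emph{trimmed system} consists of a function $Q(Z)=\beta\|Z\|^2+(\text{an affine function of }Z)$ with $\beta\ge1$, and a multiset $\mathcal F$ of functions $f(Z)=u^TZv+c$ with $u\ne0$. For $0\le h\le|\mathcal F|$ define
\[
F_h(Z)=Q(Z)+\bigl(\text{sum of the $h$ smallest values }f(Z),\ f\in\mathcal F\bigr),\qquad\Psi(h)=\min_ZF_h(Z).
\]
A translation of $Z$ turns $Q$ into $\beta\|Z\|^2$ plus a known constant, and changes only the constant terms of the functions $f$. So it suffices to simulate the following case by \PCAO.

\begin{lemma}\label{lem:embed}
Let $Q=\beta\|Z\|^2$ and $n_0=|\mathcal F|$. Let $R$ be a sufficiently large integer bounding $n_0$, $\beta$, and all values $|c|$ and $\|u\|\|v\|$. Assume that all coefficients are rationals with $O(\log R)$ bits, and put $\mu=R^{-9}$. There is a matrix $M$, with one row for each member of $\mathcal F$ and $5n_0$ copies of each of $r$ further rows, such that
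\[
\bigl|\Opt(M,r,n_0-h)-h-\mu\Psi(h)\bigr|\le\mu/R\qquad(0\le h\le n_0).
\]
The entries of $R^{12}M$ are integers with $O(\log R)$ bits. Equal functions give equal rows, and each row is computable in time $(\log R)^{O(1)}$.
\end{lemma}

\begin{proof}
We first allow real entries. Rescale $u$ and $v$ so that $\|u\|=1$. For each $f$ take the \emph{test row} $(-v/2,\ (1+\mu c/2)u)$. For $j=1,\dots,r$ take $5n_0$ copies of the \emph{anchor} $(\gamma e_j,0)$, where $5n_0\gamma^2=\beta/\mu$.

Let $U$ be an optimal subspace for the budget $n_0-h$. Its cost is at most $2n_0$, as the subspace $U_0=\R^r\times\{0\}$ shows. At least $4n_0$ copies of each anchor are kept, so each anchor has squared distance at most $1/2$ from $U$. Therefore
\[
\sum_j\dist((e_j,0),U)^2\le\frac r{2\gamma^2}\le3rR\mu .
\]
The left side is the sum of the squared sines of the principal angles between $U_0$ and $U$. It follows that $U=U_X$ for some $X$. The singular values of $X$ are the tangents of these angles, so $\|X\|^2\le6rR\mu$.

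Consider any $X=\mu Z$ in this ball. For a test row $(x,y)$ we have $y-Xx=(1+\mu c/2)u+\mu Zv/2$. Also $(\mathrm{Id}+XX^T)^{-1}=\mathrm{Id}+O(\|X\|^2)$. By~\eqref{eq:dist}, the squared distance from the test row to $U_X$ is
\[
1+\mu f(Z)+O\bigl(\mu^2R^2(1+\|Z\|^2)\bigr),
\]
which is $1+O(R^{-3})$. The anchors together cost $\mu\beta\|Z\|^2+O(\mu^2R^2\|Z\|^2)$.

In particular, every test row is farther from the optimal $U$ than every anchor, so only test rows are discarded. Thus $(\Opt-h)/\mu$ is the minimum over the ball of
\[
F_h(Z)+O\bigl(\mu R^3(1+\|Z\|^2)\bigr).
\]
We have $F_h(0)\le R^2$ and $F_h(Z)\ge\|Z\|^2-R^2\|Z\|-R^2$. So this minimum and $\Psi(h)$ are both attained at points with $\|Z\|=O(R^2)$. Such points lie in the ball, and there the error term is $O(\mu R^7)=O(R^{-2})$.

Finally, round each entry to a multiple of $R^{-12}$, with error at most $R^{-12}$. The number $\sqrt{\Opt}$ is the distance from $M$ to the set of feasible matrices $L+S$, so it changes by $O(R^{1/2-12})$. Since $\Opt=O(R)$, the value $\Opt$ changes by $O(R^{-11})=O(\mu R^{-2})$.
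\end{proof}

\begin{theorem}\label{thm:hard}
Assume the CNF-SAT hypothesis, and fix $d\ge3$, $1\le r<d$ and $\eps>0$. None of the following is possible, even with randomization and for integer inputs whose numbers have $O(\log n)$ bits:
\begin{itemize}
\item[(a)] solving \PCAO, or its penalized variant, in time $O(n^{D-\eps})$;
\item[(b)] solving \PCAO\ for all budgets in total time $O(n^{D+1-\eps})$;
\item[(c)] solving the variant with multiplicities in time $O(n^{D+1-\eps})$;
\item[(d)] for $r\ge2$ and a fixed $\omega\ge1$, finding an $\omega$-approximate solution in time $O(n^{r-\eps})$.
\end{itemize}
\end{theorem}

\begin{proof}
We may assume $\eps\le1/2$. Apply Lemma~\ref{lem:encode} to a narrow formula, with $\kappa=0$ for (a) and $\kappa=1$ for (b) and (c). In each case we construct an instance with $J\le n\le J\cdot2^{o(\nu)}$ rows whose answer decides the formula. All its numbers will be bounded by $J^{O(1)}$. The construction takes time $J\cdot2^{o(\nu)}$, and each returned solution can be evaluated to sufficient precision in that time. An algorithm with exponent $D+\kappa-\eps$ then decides narrow formulas in time $2^{(1-\eps/(D+\kappa))\nu'+o(\nu)}$, and Lemma~\ref{lem:width} applies. Errors of randomized algorithms are made negligible by repetition.

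For a list $A=\{a_1<\dots<a_l\}$ we have
\[
\dist(y,A)^2=(y-a_l)^2+\sum_{i<l}(a_{i+1}-a_i)\min\{0,\,2y-a_i-a_{i+1}\}.
\]
Indeed, the $i$-th term of the sum is $\min\{0,(y-a_i)^2-(y-a_{i+1})^2\}$, and the non-zero terms telescope. Apply this to every form, and treat the factors $a_{i+1}-a_i$ as repetitions. Put $G(t,Z)=E(-t/2,Z)$. By property (ii),
\begin{equation}\label{eq:G}
G(t,Z)=Q(Z)+\kappa\Bigl(\frac{\alpha t^2}4+h_0t\Bigr)+\sum_{f\in\mathcal F}\min\{0,\,f(Z)-\kappa t\}.
\end{equation}
Here $h_0=\sum_\ell\max A_\ell$, and $(Q,\mathcal F)$ is a trimmed system with integer coefficients. Its size $n_0=|\mathcal F|$ satisfies $2J\le n_0\le2J\alpha$.

We have to distinguish $\min G=0$ from $\min G\ge1/(\alpha\beta)$. Whenever we use Lemma~\ref{lem:embed}, we first translate $Z$ and take $R=J^{O(1)}$ with $R\ge10\alpha\beta$. The optimum of the resulting instance then determines $\Psi(h)$ within $1/(10\alpha\beta)$.

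\medskip\noindent\emph{Part (a).}
Here $\kappa=0$. Add $n_0$ copies of the zero function to $\mathcal F$. The sum of the $n_0$ smallest values is now $\sum_f\min\{0,f(Z)\}$. Hence $\Psi(n_0)=\min G$, and Lemma~\ref{lem:embed} gives the instance.

For the penalized variant, apply Lemma~\ref{lem:embed} to $\mathcal F$ itself and take $\lambda=1$, before scaling to integers. The optimum is $\min_k(\Opt(M,r,k)+k)$. Budgets $k>n_0$ cost at least $n_0+1$ and are not optimal. So the optimum is $n_0+\mu\min_h\Psi(h)$ up to $\mu/R$. By~\eqref{eq:G}, $\min_h\Psi(h)$ equals $\min G$, apart from the known constant removed by the translation.

\medskip\noindent\emph{Part (b).}
Here $\kappa=1$. The last sum in~\eqref{eq:G} is the minimum of $\sum_{f\in\mathcal F'}(f(Z)-t)$ over all $\mathcal F'\subseteq\mathcal F$. Minimizing over $t$ for each size $h=|\mathcal F'|$ gives
\[
\min G=\min_{0\le h\le n_0}\Bigl(\Psi(h)-\frac{(h-h_0)^2}{\alpha}\Bigr).
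\]
Thus the solutions for all budgets decide the formula.

\medskip\noindent\emph{Part (c).}
We keep $\kappa=1$ and make one budget do the work of all. The idea is to add heavy rows that force the cut-off between kept and discarded rows to be a sawtooth function of $x=Z_{11}$. The fractional part of $x$ then plays the role of $t$. Put
\[
p=2J(D-1),\qquad\sigma=16\alpha\beta(J+p+n_0+|h_0|),\qquad W=\alpha\sigma/4,\qquad\Lambda=W\sigma .
\]
Obtain $\mathcal F^*$ by adding the following functions to $\mathcal F$:
\begin{itemize}
\item for each integer $\xi\in[-J,J]$, $2W$ copies of $g_\xi=(-1)^\xi\sigma(x-\xi)$;
\item for each entry $y$ of $Z$ other than $x$, and each $c\in\{\pm\frac12,\pm\frac32,\dots,\pm(J-\frac12)\}$, the two functions $\pm\Lambda(y-c)$. There are $p$ such pairs.
\end{itemize}
Define
\[
Q^*=Q+\Lambda\bigl(\|Z\|^2+J(J+1)+(D-1)J^2\bigr)-W\sum_\xi g_\xi,\qquad h^*=h_0+W(2J+1)+p .
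\]
The trimmed system $(Q^*,\mathcal F^*)$ has $O(n_0)$ distinct functions and multiplicities $J^{O(1)}$. Let $F^*$ denote its function $F_{h^*}$. By Lemma~\ref{lem:embed}, part (c) follows from the next claim.

\begin{claim}\label{cl:saw}
If the formula is satisfiable, then $\min F^*\le1/(4\alpha\beta)$. Otherwise $\min F^*\ge1/(\alpha\beta)$.
\end{claim}

For all $Z$ and $t$,
\begin{equation}\label{eq:dual}
F^*(Z)\ge Q^*(Z)+h^*t+\sum_{f\in\mathcal F^*}\min\{0,f(Z)-t\},
\end{equation}
with equality if $|\{f:f(Z)<t\}|\le h^*\le|\{f:f(Z)\le t\}|$. Given $Z$, let $\xi_0$ be an integer in $[-J,J]$ nearest to $x$, and choose $t=g_{\xi_0}(Z)$. We evaluate the right side of~\eqref{eq:dual}, distributing the term $h^*t$ among the groups of functions.

The copies of $g_\xi$ contribute $Wt+2W\min\{0,g_\xi-t\}=Wg_\xi-W|g_\xi-t|$. For $\xi\ne\xi_0$ we have $|g_\xi|\ge|t|$. The signs of these $2J$ values $g_\xi$ alternate as $\xi$ increases, so exactly $J$ of them are negative. Hence
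\[
W\sum_\xi|g_\xi-t|=\Lambda\sum_{\xi\ne\xi_0}|x-\xi|=\Lambda\bigl(2\xi_0x-\xi_0^2+J(J+1)\bigr).
\]
Together with the matching terms of $Q^*$, the functions $g_\xi$ therefore contribute $\Lambda(x-\xi_0)^2=\alpha t^2/4$.

A pair $\pm g$ contributes $t+\min\{0,g-t\}+\min\{0,-g-t\}=-\max\{|g|,|t|\}$. Moreover, $y^2+J^2-\sum_c|y-c|=\dist(y,\Z\cap[-J,J])^2$. By~\eqref{eq:G}, the right side of~\eqref{eq:dual} equals $G(t,Z)+\sum_y\chi(y)$, where $y$ runs over the entries other than $x$ and
\[
\chi(y)=\Lambda\dist(y,\Z\cap[-J,J])^2-\sum_c\max\{0,\,|t|-\Lambda|y-c|\}.
\]

Suppose that the formula is unsatisfiable. If $|t|\le\Lambda/8$, then at most one term of the last sum is non-zero. If there is one, it is at most $\Lambda/8$, while the first term of $\chi(y)$ is at least $9\Lambda/64$. So $\chi(y)\ge0$, and $F^*(Z)\ge G(t,Z)\ge1/(\alpha\beta)$. If $|t|>\Lambda/8$, then $|t|\ge16(J+p)$. The form $\kappa t$ of $\mathcal L$ gives $G(t,Z)\ge(|t|/2-J)^2\ge t^2/16$. Hence $F^*(Z)\ge t^2/16-p|t|\ge1$.

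Suppose that the formula is satisfiable. Then $G(t^*,Z^*)=0$ for some $|t^*|\le2J$ and some integer matrix $Z^*$ with entries in $[-J,J]$. Let $x^*=Z^*_{11}$, and obtain $Z$ from $Z^*$ by replacing this entry with $x=x^*+(-1)^{x^*}t^*/\sigma$. Then $\xi_0=x^*$, $t=t^*$, and every $\chi(y)$ is zero. At most $2WJ+p+n_0$ functions have value below $t$, and at least $2WJ+p+2W$ have value at most $t$. Since $W\ge n_0+|h_0|$, equality holds in~\eqref{eq:dual}. By property (ii),
\[
F^*(Z)=G(t^*,Z)\le\beta(x-x^*)^2\le\beta(2J/\sigma)^2\le\frac1{4\alpha\beta}.
\]
This proves Claim~\ref{cl:saw}.

\medskip\noindent\emph{Part (d).}
Appending zero columns does not change $\Phi(\Sigma_I)$, so we may assume $d=r+1$. Apply Lemma~\ref{lem:encode} with $s=1$ and $\kappa=0$. Then $D=r$, and each form is $\ell(Z)=Zv_\ell$ for some $v_\ell\in\Z^r$.

Let $T$ be a large integer. Take the test row $(Tv_\ell,a)$ for each $\ell\in\mathcal L$ and $a\in A_\ell$. Let $k$ be the number of test rows minus $\alpha$. Add $k+1$ copies of each anchor $(e_j,0)$, $1\le j\le r$.

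If $E$ vanishes at a point $Z$ with entries in $[-J,J]$, then $U_{Z/T}$ contains one test row of each form. Keeping these rows and all anchors costs at most $(k+1)rJ^2/T^2$.

Now let the formula be unsatisfiable, and consider a hyperplane with unit normal $(y,y_0)$. Every solution keeps a copy of each anchor and at least $\alpha$ test rows. The anchors cost at least $\|y\|^2=1-y_0^2$, which is at least $1/2$ unless $y_0^2>1/2$. In the latter case put $Z=-Ty^T/y_0$. The test row $(Tv_\ell,a)$ then costs $y_0^2(a-\ell(Z))^2$. If two kept test rows belong to the same member of $\mathcal L$, they cost at least $1/4$. Otherwise one row of each member is kept, at cost at least $E(Z)/2$. In all cases the cost is at least $1/(2\alpha\beta)$.

For a suitable $T=J^{O(1)}$ the two bounds differ by a factor larger than $2\omega$. An $\omega$-approximation therefore decides the formula, and we conclude by Lemma~\ref{lem:width} as before.
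\end{proof}

Taking $r=\lfloor d/2\rfloor$ in part (a) shows that the quadratic dependence on $d$ in the algorithm of~\cite{FGPS} is necessary, although approximation needs only exponent $r$.

\begin{corollary}
Under the CNF-SAT hypothesis, \PCAO\ cannot be solved exactly in time $f(d)\,|M|^{\lfloor d^2/4\rfloor-\eps}$ for any $\eps>0$ and any function $f$. In particular, it cannot be solved in time $f(d)\,|M|^{o(d^2)}$.
\end{corollary}

\end{document}
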